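\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Finitely dependent coloring by decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\df}[1]{\textbf{\boldmath #1}}

\begin{document}

\begin{abstract}
Holroyd and Liggett proved that the integers admit a stationary
$1$-dependent $4$-coloring and a stationary $2$-dependent $3$-coloring.
We give a short probabilistic proof of both statements at once, with no
formula for cylinder probabilities and no induction. Averaging provides a
stationary $q$-coloring whose law on a long interval is unchanged when a
random color is inserted at a random site. Suppose that room for the new
color is always made by pushing away from a central gap of $k$ sites. If
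$k(q-2)=2$, the two sides of the gap then evolve as separate Markov
chains, and so they are independent.
\end{abstract}

\maketitle

\section{Introduction}

Hard local constraints tend to carry information over long distances.
Proper coloring is the basic test of whether they must: can neighboring
integers always receive different colors, while well-separated integers
receive exactly independent ones?

A \df{$q$-coloring} is a random sequence $X=(X_i)_{i\in\Z}$ of elements of
$[q]:=\{1,\ldots,q\}$ in which consecutive terms almost surely differ. It
is \df{stationary} if its law is invariant under the shift, and
\df{$k$-dependent} if $(X_j)_{j<i}$ is independent of $(X_j)_{j\geq i+k}$
for every $i$. Schramm showed that a stationary $3$-coloring cannot be
$1$-dependent (see \cite{hsw}), and conjectured that no choice of $k$ and
$q$ would do better. Holroyd and Liggett refuted this with the best
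possible parameters.

\begin{thm}[Holroyd and Liggett \cite{hl}]\label{main}
For $(k,q)=(1,4)$ and for $(k,q)=(2,3)$, there is a stationary
$k$-dependent $q$-coloring of $\Z$.
\end{thm}

The purpose of this article is to give a simpler proof.

The argument in \cite{hl} defines the probability of a word by counting
the orders in which it can be built by proper insertions. Consistency is
then checked by one induction, and finite dependence by two more, one for
each value of $q$, each split into cases. The method was extended to more
colors in \cite{hl-sym,mallows} and to weighted graphs in \cite{levy}. Its
most economical form that we know is due to Holroyd, Hutchcroft and Levy
\cite{cycle,mallows}. They add signed terms to the recurrence so that it
holds for improper words too, and the condition $qk=2(k+1)$ appears as the
vanishing of a coefficient in the inductive step. They observe in
\cite{mallows} that all the proofs then known rest on cancellations in
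finite-dimensional distributions, and ask for examples where finite
dependence follows more directly. The lack of an explanation is also
emphasized in \cite{legacy}. Recently Flin, Li and Suomela \cite{fls} gave
a quite different, operator-theoretic construction of a $1$-dependent
coloring. It uses $2\cdot10^4$ colors, so it does not yield
Theorem~\ref{main}.

Here is the idea of our proof. To insert a new color at a site, one must
make room by pushing the existing colors either left or right. For a
stationary coloring, the two choices give the same law. We may therefore
fix a gap of $k$ sites, always push away from it, and toss a coin when the
insertion falls inside it. The right side then feels the gap in only two
ways. The last color of the gap cannot be \emph{inserted} at the first
site of the right side, but it can be \emph{pushed} there. Each color that
can be inserted arrives at rate $1/(q-2)$, while the pushed color arrives
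at rate $k/2$. If
\begin{equation}\label{rates}
\frac{1}{q-2}=\frac k2,
\end{equation}
then the right side cannot tell which color is in the gap, and neither can
the left. In equilibrium the two sides are thus independent. The solutions
of \eqref{rates} in positive integers are $(k,q)=(1,4)$ and $(2,3)$.

Several ingredients come from earlier work. Inserting a uniform color that
differs from its two neighbors is the sampling rule of
\cite[Section~3]{hl}. Insertion followed by a random rotation is used on
cycles in \cite{cycle}, as is the idea that a function of an insertion
chain may again be a Markov chain. There it serves to identify one- and
two-color marginals, while finite dependence is quoted from \cite{hl}. Our
equilibrium is obtained by the averaging argument of Krylov and Bogolyubov
\cite{kb}. What appears to be new is the use of the freedom to push in
either direction, and the resulting product chain.

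We use two textbook facts. First, an irreducible Markov chain on a finite
set has exactly one invariant distribution. Second, by compactness, any
sequence of laws of stationary $q$-colorings has a subsequence that
converges to another such law, in the sense that all cylinder
probabilities converge.

Section~\ref{insertions} contains the two steps of the argument. In
Section~\ref{colorings} we combine them to prove Theorem~\ref{main}, and
afterwards check that the resulting processes are those of \cite{hl}.

\section{Insertions}\label{insertions}

Fix $q\geq3$. We refer to integers as \df{sites}. To \df{fill} a vacant
site whose two neighbors have different colors is to give it one of the
other $q-2$ colors, uniformly at random. Let $X$ be a $q$-coloring. A
\df{right insertion} at $i$ moves each of $X_i,X_{i+1},\ldots$ one site to
the right and then fills $i$. A \df{left insertion} at $i$ moves each of
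$\ldots,X_{i-1},X_i$ one site to the left and then fills $i$. Writing $c$
for the new color, the results are as follows.
\[
\begin{array}{r|ccccccc}
\text{site} &\cdots& i-2 & i-1 & i & i+1 & i+2&\cdots\\ \hline
\text{right}&\cdots& X_{i-2}&X_{i-1}& c & X_i & X_{i+1}&\cdots\\
\text{left} &\cdots& X_{i-1}&X_{i}& c & X_{i+1} & X_{i+2}&\cdots
\end{array}
\]

\begin{lemma}\label{direction}
If $X$ is stationary, then left and right insertions at $i$ produce
colorings with the same law.
\end{lemma}

\begin{proof}
A left insertion in $X$ is a right insertion in $(X_{j+1})_{j\in\Z}$.
\end{proof}

Call a stationary $q$-coloring $X$ \df{$N$-balanced} if an insertion at a
uniformly random site of $[N]$, chosen independently of $X$, preserves the
joint law of the colors on $[N]$. By Lemma~\ref{direction} the direction
of the insertion is immaterial, and it may depend on the site and on an
independent coin toss.

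\begin{prop}\label{exist}
For all $q\geq3$ and $N\geq2$ there is an $N$-balanced $q$-coloring.
\end{prop}

\begin{prop}\label{decouple}
Let $k(q-2)=2$ and $N=2n+k$, where $k,n\geq1$. If $X$ is an $N$-balanced
$q$-coloring, then $(X_1,\ldots,X_n)$ and $(X_{n+k+1},\ldots,X_N)$ are
independent.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{exist}]
We insert at every $N$th site. Let $X$ be a stationary $q$-coloring with
law $\mu$, and let $i\in\Z$. Lay out the colors of $X$ in order on the
sites outside $i+N\Z$, with $X_i$ at site $i+1$, and fill the sites of
$i+N\Z$ independently. Let $\mu_i$ be the law of the result. Since $X$ is
stationary, putting any other $X_j$ at site $i+1$ would give the same law.
Hence the shift permutes $\mu_1,\ldots,\mu_N$ cyclically, and
\[
T\mu:=(\mu_1+\cdots+\mu_N)/N
\]
is again the law of a stationary $q$-coloring. For $i\in[N]$, the
operation defining $\mu_i$ agrees on $[N]$ with a single right insertion
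at $i$. So any fixed point of $T$ is $N$-balanced.

The map $T$ is affine and continuous, because each cylinder probability of
$T\mu$ is a fixed finite linear combination of those of $\mu$. Start from
any $\mu$, say that of $\cdots1212\cdots$ with a uniformly random phase,
and put $\nu_t:=t^{-1}\sum_{s=0}^{t-1}T^s\mu$. Then
$T\nu_t-\nu_t=(T^t\mu-\mu)/t\to0$, so any subsequential limit of $\nu_t$
is a fixed point.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{decouple}]
We first define a Markov chain on the words $y=y_1\cdots y_n\in[q]^n$ that
are \df{proper}, meaning that consecutive letters differ. A \df{move} on
$y$ places a color immediately before one of its letters, in such a way
that the word stays proper, and then discards the last letter. Let $K$ be
the transition matrix of a uniformly random move. It is irreducible: to
get from $y$ to $z$, place at the front a color other than $y_1$ and
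$z_n$, and then $z_n,\ldots,z_1$ in turn. Let $\pi$ be its invariant
distribution.

Now write
\[
X_1\cdots X_N=x_n\cdots x_1\;\;g_1\cdots g_k\;\;y_1\cdots y_n,
\]
so that the words $x$ and $y$ are read outward from the gap $g$. Insert at
a uniformly random site of $[N]$. Use a left insertion at the sites of
$x$, a right insertion at the sites of $y$, and a fair coin to choose the
direction in the gap.

Condition on $X$. The insertion is a right insertion with probability
$1/2$, and in that case it leaves $x$ unchanged and performs a move on
$y$. There are two ways for this to happen (see Figure~\ref{pic}).
\begin{itemize}
\item Insertions at the sites of $y$ produce every move but one, each with
probability $1/[N(q-2)]$. The exception is the move that places $g_k$
before $y_1$.
\item Every right insertion in the gap produces exactly this missing move.
Its probability is therefore $k/(2N)$.
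\end{itemize}
Since $k(q-2)=2$, all moves on $y$ are equally likely. The mirror image of
this argument applies to left insertions and $x$. So the effect on the
pair $(x,y)$ is to choose one coordinate by a fair coin and update it
according to $K$.

This Markov chain on pairs is irreducible because $K$ is, and it preserves
$\pi\otimes\pi$ because each of the two updates does. It also preserves
the law of $(x,y)$, because $X$ is $N$-balanced. By uniqueness of the
invariant distribution, $(x,y)$ has law $\pi\otimes\pi$.
\end{proof}

\begin{figure}
\[
\begin{array}{l|ccc|c|ccc|c}
 & x_3&x_2&x_1& g_1& y_1&y_2&y_3&\text{probability}\\ \hline
\text{before} & 3&1&4& 2& 1&3&4&\\ \hline
\text{insert $3$ at the site of $y_1$} & 3&1&4& 2& \mathbf3&1&3&1/14\\
\text{insert $4$ at the site of $y_1$} & 3&1&4& 2& \mathbf4&1&3&1/14\\
\text{right insertion in the gap} & 3&1&4& *& \mathbf2&1&3&1/14
\end{array}
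\]
\caption{The three ways for $y$ to acquire a new first letter, when $q=4$,
$k=1$ and $n=3$. They are equally likely, so the motion of $y$ does not
reveal that the gap had color $2$. (The symbol $*$ is $1$ or $3$.)}
\label{pic}
\end{figure}

\section{The colorings}\label{colorings}

\begin{proof}[Proof of Theorem~\ref{main}]
Both pairs satisfy $k(q-2)=2$. For each $n\geq1$,
Proposition~\ref{exist} gives a $(2n+k)$-balanced $q$-coloring. By
Proposition~\ref{decouple} and stationarity, its restrictions to any two
intervals of length at most $n$ with exactly $k$ sites between them are
independent. Let $X$ be a subsequential limit in law as $n\to\infty$. Then
$X$ is a stationary $q$-coloring with the same independence for finite
intervals of all lengths. Hence $X$ is $k$-dependent.
\end{proof}

This completes the proof. The rest of the section is not needed for it,
but shows which processes we have found. For a stationary coloring $X$ and
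a word $x$ of length $\ell$, let $P(x):=\P(X_1\cdots X_\ell=x)$, and let
$\widehat x_i$ be the word left when the $i$th letter of $x$ is deleted.

\begin{prop}\label{identify}
If $X$ is an $N$-balanced $q$-coloring and $x$ is a proper word of length
$\ell\in[N]$, then
\begin{equation}\label{rec}
\bigl[\ell(q-2)+2\bigr]P(x)=\sum_{i=1}^\ell P(\widehat x_i).
\end{equation}
\end{prop}

\begin{proof}
Use right insertions throughout. Those at sites beyond $\ell$ do not
affect $[\ell]$. After an insertion at $i\in[\ell]$, the word on $[\ell]$
equals $x$ with probability
\[
\frac1{q-2}\,
\P\bigl(X_1\cdots X_{\ell-1}=\widehat x_i,\;
X_{i-1}\neq x_i,\;X_i\neq x_i\bigr).
\]
As $x$ is proper, the first condition implies the second unless $i=1$, and
implies the third unless $i=\ell$. Each of these two exceptions removes an
event of probability $P(x)$, and when $\ell=1$ the two events are
disjoint. Balance therefore gives
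\[
N P(x)=(N-\ell)P(x)
+\frac1{q-2}\Bigl[\sum_{i=1}^\ell P(\widehat x_i)-2P(x)\Bigr],
\]
which rearranges to \eqref{rec}.
\end{proof}

Since $P$ is $1$ on the empty word and $0$ on improper words, \eqref{rec}
determines it on all words of length at most $N$. Thus no subsequence was
needed in the proof of Theorem~\ref{main}, and the limit satisfies
\eqref{rec} for every $\ell$. This is the recurrence obeyed by the
normalized building numbers of \cite[Sections~2 and~3]{hl}, so our two
colorings are those of Holroyd and Liggett. Their invariance under
reflection and under permutations of the colors can be read off from
\eqref{rec}.

\section*{Open Problems}

\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Must a stationary $1$-dependent $4$-coloring be $N$-balanced for
every $N$? By Proposition~\ref{identify}, a positive answer would prove
the uniqueness conjecture of \cite{hl}.
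\item Is there a similar proof for the colorings of \cite{hl-sym,mallows}?
Their insertion weights depend on position, so the periodic insertion in
Proposition~\ref{exist} would need a substitute.
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{legacy}
D.~Aldous, P.~Caputo, R.~Durrett, A.~E. Holroyd, P.~Jung, and A.~L. Puha.
The life and mathematical legacy of Thomas M. Liggett.
arXiv:2008.03137, 2020.

\bibitem{fls}
M.~Flin, L.~Li, and J.~Suomela.
Quantum advantage for distributed symmetry breaking.
arXiv:2609.26788, 2026.

\bibitem{cycle}
A.~E. Holroyd, T.~Hutchcroft, and A.~Levy.
Finitely dependent cycle coloring.
\emph{Electron. Commun. Probab.}, 23, 2018. arXiv:1707.09374.

\bibitem{mallows}
A.~E. Holroyd, T.~Hutchcroft, and A.~Levy.
Mallows permutations and finite dependence.
\emph{Ann. Probab.}, 48, 2020. arXiv:1706.09526.

\bibitem{hl-sym}
A.~E. Holroyd and T.~M. Liggett.
Symmetric $1$-dependent colorings of the integers.
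\emph{Electron. Commun. Probab.}, 20, no.~31, 2015.

\bibitem{hl}
A.~E. Holroyd and T.~M. Liggett.
Finitely dependent coloring.
\emph{Forum Math. Pi}, 4:e9, 2016. arXiv:1403.2448.

\bibitem{hsw}
A.~E. Holroyd, O.~Schramm, and D.~B. Wilson.
Finitary coloring.
\emph{Ann. Probab.}, 45, 2017. arXiv:1412.2725.

\bibitem{kb}
N.~Kryloff and N.~Bogoliouboff.
La th\'eorie g\'en\'erale de la mesure dans son application \`a l'\'etude
des syst\`emes dynamiques de la m\'ecanique non lin\'eaire.
\emph{Ann. of Math.}, 38:65--113, 1937.

\bibitem{levy}
A.~Levy.
Finitely dependent insertion processes.
arXiv:1510.08995, 2015.

\end{thebibliography}

\end{document}
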